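\documentclass[11pt,oneside]{amsart}
\usepackage[top=1.5in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage=true,colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremp}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Gad}{G_{\ad}}
\newcommand{\Tad}{T_{\ad}}
\newcommand{\Gbar}{\overline{G_{\ad}}}
\newcommand{\Tbar}{\overline{T_{\ad}}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Zbar}{\overline{\mathfrak{Z}}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}

\title[Compactified centralizers and extension in codimension two]
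{Compactified universal centralizers and extension in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\u{a}libanu proved that closing up the fibers of the multiplicative universal
centralizer in the wonderful compactification produces a smooth, log-symplectic
variety. We give a short proof which uses no quasi-Poisson or Dirac geometry.
Over the regular semisimple locus the family is toric, and the symplectic form
visibly has logarithmic poles. A count of fixed points shows that the rest of
the boundary has codimension at least two, so the form extends by Hartogs'
theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $G$ be a complex semisimple group of rank $l$ which is simply-connected, and
let $\Sigma\subset G$ be a Steinberg cross-section. For $h\in G$, denote by
$Z_{\ad}(h)$ the centralizer of $h$ in the adjoint group $\Gad$. As $h$ varies
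in $\Sigma$, these groups and their closures in the wonderful compactification
$\Gbar$ form two families
\[\Z=\{(a,h)\in\Gad\times\Sigma\mid a\in Z_{\ad}(h)\}
\quad\subset\quad
\Zbar=\{(a,h)\in\Gbar\times\Sigma\mid a\in\overline{Z_{\ad}(h)}\}.\]
The first is the multiplicative universal centralizer. Its natural symplectic
form $\omega$ is the restriction of the quasi-Hamiltonian $2$-form of Alekseev,
Malkin, and Meinrenken \cite{amm} on $\Gad\times G$; see \cite[Section 2]{ft}.

To study the second, B\u{a}libanu \cite{bal21} introduced the \emph{logarithmic
double}. This is the variety
\[\DD=\overline{\{(a,aga^{-1},g)\mid a\in\Gad,\ g\in G\}}
\subset\Gbar\times G\times G,\]
together with the map $\mubar(a,x,y)=(x,y^{-1})$ to $G\times G$. Writing $\iota$
for inversion in $G$, the main result of that paper \cite[Theorem 5.4]{bal21} is
the following. We prove it as Theorem \ref{main}.

\begin{theoremp}[B\u{a}libanu]
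There is an isomorphism $\Zbar\cong\mubar^{-1}(\Sigma\times\iota(\Sigma))$. The
variety $\Zbar$ is smooth, its boundary $\Zbar\setminus\Z$ is a simple normal
crossing divisor, and $\omega$ extends to a log-symplectic structure on $\Zbar$
with open dense symplectic leaf $\Z$.
\end{theoremp}

\subsection*{Earlier approaches}
The proof in \cite{bal21} builds $\DD$ from the Vinberg monoid, gives it a
quasi-Poisson bivector, and checks that this bivector is nondegenerate in a
logarithmic sense. A general slice theorem, proved with twisted Dirac
structures, then carries the structure over to
$\mubar^{-1}(\Sigma\times\iota(\Sigma))$. This preimage is compared with $\Zbar$
by means of Serre's normality criterion, Stein factorization, and Zariski's main
theorem. The slice theorem was later placed in a wider theory of Dirac reduction
by B\u{a}libanu and Mayrand \cite{bm}. For Lie algebras, the analogous result is
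obtained from the logarithmic cotangent bundle of $\Gbar$, either by Whittaker
reduction \cite{bal17} or as a Poisson slice \cite{cr}. In each case the Poisson
structure is inherited from a larger space.

\subsection*{Summary of the argument}
We work on the slice itself. Its smoothness follows from the implicit function
theorem and transversality. The rest of the proof turns on one estimate, which
is a quick consequence of the fact that a regular element lies in only finitely
many Borel subgroups:
\begin{center}
\emph{the fixed locus of a regular element in the boundary of $\Gbar$ has
dimension at most $l-1$.}
\end{center}
This estimate is used twice. First, it shows that no component of a fiber of the
slice lies in the boundary, which identifies the slice with $\Zbar$. Second, it
shows that the part of the boundary of $\Zbar$ which is not over the regular
semisimple locus has codimension at least two. We may therefore ignore that
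part. Over the regular semisimple locus, $\Zbar$ is locally the product of a
smooth toric variety with a ball, and $\omega=\sum d\log t_i\wedge dy_i$.

The variety $\DD$ and the transversality argument of Proposition \ref{smooth}
are taken from \cite{bal21}. That the general fiber is toric is well known
\cite{ej,bal17}. Describing a universal centralizer by a product of two tori
away from the discriminant, and then extending, is an idea of Bezrukavnikov,
Finkelberg, and Mirkovi\'c \cite{bfm}, and arguments in codimension two are
standard for Coulomb branches \cite{bfn}. Our contribution is the estimate above
and its use at the boundary. No result of \cite{bal21} is assumed. The general
theory of quasi-Poisson slices developed there has other applications, and we do
not reprove it.

\subsection*{Outline}
Section \ref{sec:background} lists the classical facts that we need. Section
\ref{sec:slice} shows that the slice is smooth and equal to $\Zbar$. Section
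\ref{sec:form} computes $\omega$ and extends it to the boundary.

\section{Regular elements and the wonderful compactification}
\label{sec:background}
This section fixes notation and states the results about $G$ and $\Gbar$ on
which the proof depends. Let $n=\dim G$, let $\g$ be the Lie algebra of $G$, and
let $(\cdot,\cdot)$ be its Killing form. Choose a maximal torus $T$, with Lie
algebra $\mathfrak t$, Weyl group $W$, and image $\Tad\subset\Gad$.

\subsection{Regular elements}
An element of a connected semisimple group is \emph{regular} if the dimension of
its centralizer equals the rank. Let $U$ and $U^-$ be opposite maximal unipotent
subgroups normalized by $T$, let $\dot c$ represent a product of the simple
reflections, and put $\Sigma=U\dot c\cap\dot c\,U^-$. Write
$\Xi\colon G\to T/W\cong\mathbb C^l$ for the adjoint quotient. The following
facts are due to Steinberg.
\begin{enumerate}[label=(S\arabic*)]
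\item\label{S1} The closed subvariety $\Sigma$ consists of regular elements and
meets every regular class, and $\Xi$ maps it isomorphically onto $T/W$
\cite[Theorems 1.4 and 7.9]{ste65}.
\item\label{S2} An element of a connected semisimple group is regular if and
only if the Borel subgroups containing it are finite in number
\cite[Theorem 1.1]{ste65}.
\item\label{S3} Since $G$ is simply-connected, centralizers of semisimple
elements are connected \cite[Section 8]{ste68}. In particular, a regular element
of $T$ has centralizer $T$.
\end{enumerate}
The regular semisimple elements of $\Sigma$ form a dense open subset
$\Sigma^{\rs}$. For $h\in\Sigma$, the class $G\cdot h$ has dimension $n-l$ and
$\Xi$ is constant on it, so \ref{S1} gives
\begin{equation}\label{transverse}
T_hG=T_h\Sigma\oplus T_h(G\cdot h).
\end{equation}

\subsection{The wonderful compactification}
The group $K=G\times G$ acts on $\Gbar$, extending the action
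$(g_1,g_2)\cdot a=g_1ag_2^{-1}$ on $\Gad$. For $I\subset\{1,\dots,l\}$, let
$P_I$ and $P_I^-$ be the corresponding opposite standard parabolics, and let
$M_I$ be the adjoint group of their common Levi subgroup. It has rank $|I|$. We
denote both quotient maps $P_I\to M_I$ and $P_I^-\to M_I$ by $x\mapsto\bar x$.
We use the following properties of $\Gbar$, for which we refer to \cite{dp,ej}
and, for \ref{W2}, to \cite[Example 2.5]{bri}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The variety $\Gbar$ is smooth, and $D=\Gbar\setminus\Gad$ is a
simple normal crossing divisor with $K$-stable components $D_1,\dots,D_l$. The
$K$-orbits are the strata
$\OO_I=\bigcap_{i\notin I}D_i\setminus\bigcup_{i\in I}D_i$.
\item\label{W2} The vector fields of the $K$-action span the logarithmic tangent
bundle of $(\Gbar,D)$ at every point.
\item\label{W3} There is a $K$-equivariant map $\OO_I\to G/P_I\times G/P_I^-$
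whose fiber over the base point is $M_I$. An element $(x,y)\in P_I\times P_I^-$
acts on this fiber by $m\mapsto\bar x m\bar y^{-1}$.
\item\label{W4} The closure $\Tbar$ of $\Tad$ in $\Gbar$ is a smooth toric
variety.
\end{enumerate}

\section{The Steinberg slice of the logarithmic double}
\label{sec:slice}
In this section we study the variety
\[Y=\mubar^{-1}(\Sigma\times\iota(\Sigma))
=\DD\cap(\Gbar\times\Sigma\times\Sigma).\]
We first prove that it is smooth, and then determine its fibers over $\Sigma$.

\subsection{Smoothness}
The variety $\DD\subset\Gbar\times K$ is irreducible of dimension $2n$, and it
is stable under the action $k\cdot(a,k')=(ka,kk'k^{-1})$ of $K$. By continuity,
every $(a,x,y)\in\DD$ satisfies
\[xay^{-1}=a\qquad\text{and}\qquad\Xi(x)=\Xi(y).\]
It follows from \ref{S1} that the points of $Y$ have the form $(a,h,h)$ with
$hah^{-1}=a$. We regard $Y$ as a closed subvariety of $\Gbar\times\Sigma$, and
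write $p\colon Y\to\Sigma$ for the projection. The part of $\DD$ over $\Gad$ is
$\{(a,aga^{-1},g)\}$, because this set is closed in $\Gad\times K$. Hence
\[Y=\Z\sqcup\partial Y,\qquad\text{where }\partial Y=Y\cap(D\times\Sigma).\]

The next lemma is deduced in \cite{bal21} from the smoothness of the stabilizer
group scheme of the Vinberg monoid \cite[Appendix D]{dg}. Here we write down
local equations instead.

\begin{lemma}\label{double}
The projection $\DD\to\Gbar$ is a smooth morphism.
\end{lemma}
\begin{proof}
Let $(a_0,k_0)\in\DD$, so that $k_0a_0=a_0$. Choose holomorphic coordinates
$z_1,\dots,z_n$ near $a_0$ in which the components of $D$ are
$\{z_1=0\},\dots,\{z_r=0\}$. For $(a,k)$ near $(a_0,k_0)$, set
\[f_i(a,k)=\frac{z_i(ka)}{z_i(a)}-1\quad(i\le r),\qquad\qquad
f_i(a,k)=z_i(ka)-z_i(a)\quad(i>r).\]
These functions are holomorphic, since $K$ preserves each component of $D$. They
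vanish on the part of $\DD$ over $\Gad$, and therefore on $\DD$.

Let $\zeta\in\operatorname{Lie}K$, and let $v$ be the vector field which it
induces on $\Gbar$. For $i\le r$ we have
\[\frac{z_i(e^{\epsilon\zeta}k_0a)}{z_i(a)}
=\frac{z_i(e^{\epsilon\zeta}k_0a)}{z_i(k_0a)}\cdot\frac{z_i(k_0a)}{z_i(a)},\]
and the last factor equals $1$ at $a_0$. So the derivative of
$f_i(a_0,e^{\epsilon\zeta}k_0)$ at $\epsilon=0$ is the value at $a_0$ of
$v(z_i)/z_i$ if $i\le r$, and of $v(z_i)$ if $i>r$. These $n$ numbers are the
coordinates of $v$ in the logarithmic frame
$z_1\partial_1,\dots,z_r\partial_r,\partial_{r+1},\dots,\partial_n$. By
\ref{W2}, the differentials $df_1,\dots,df_n$ are therefore independent in the
$K$-direction.

Near $(a_0,k_0)$, the common zero set of the $f_i$ is thus a connected manifold
of dimension $2n$ whose projection to $\Gbar$ is a submersion. It contains
$\DD$, which has the same dimension, so the two coincide near $(a_0,k_0)$.
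\end{proof}

\begin{proposition}\label{smooth}
The variety $Y$ is smooth of pure dimension $2l$, and $\partial Y$ is a simple
normal crossing divisor in $Y$.
\end{proposition}
\begin{proof}
By Lemma \ref{double} and \ref{W1}, $\DD$ is smooth and the preimage of $D$ is a
simple normal crossing divisor with $K$-stable strata. The projection
$\DD\to K$ is equivariant for the conjugation action on $K$. On each stratum,
the image of its differential therefore contains the tangent space to the
conjugacy class. By \eqref{transverse}, its restriction to each stratum is
transverse to $\Sigma\times\Sigma$. So $Y$ is smooth of dimension
$2n-2(n-l)=2l$, and it meets every stratum transversally.
\end{proof}

\subsection{Fixed points at the boundary}
We now prove the estimate stated in the introduction.

\begin{lemma}\label{estimate}
If $h\in G$ is regular, then $\{a\in\OO_I\mid hah^{-1}=a\}$ has dimension at
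most $|I|$. In particular, the fixed locus of $h$ in $D$ has dimension at most
$l-1$.
\end{lemma}
\begin{proof}
A parabolic subgroup which contains $h$ contains a Borel subgroup which contains
$h$, and each Borel subgroup lies in only one parabolic of a given type. By
\ref{S2}, the element $(h,h)$ has finitely many fixed points in
$G/P_I\times G/P_I^-$. It is enough to bound its fixed locus in the fiber of
$\OO_I$ over one such point $(g_1P_I,g_2P_I^-)$.

Put $x=g_1^{-1}hg_1\in P_I$ and $y=g_2^{-1}hg_2\in P_I^-$. By \ref{W3},
translation by $(g_1,g_2)^{-1}$ identifies this fixed locus with
\[\{m\in M_I\mid \bar xm\bar y^{-1}=m\}.\]
This set is either empty or a coset of the centralizer of $\bar y$ in $M_I$.
Distinct Borel subgroups of $M_I$ containing $\bar y$ pull back to distinct
Borel subgroups of $G$ containing the regular element $y$. Applying \ref{S2} to
$G$ and then to $M_I$, we find that $\bar y$ is regular. Its centralizer
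therefore has dimension $|I|$.
\end{proof}

\begin{proposition}\label{fibers}
For every $h\in\Sigma$ we have $p^{-1}(h)=\overline{Z_{\ad}(h)}$. In other
words, $Y=\Zbar$.
\end{proposition}
\begin{proof}
The fiber $p^{-1}(h)$ is cut out by $l$ equations in a variety of pure dimension
$2l$, so each of its components has dimension at least $l$. Its points are fixed
by $h$, so by Lemma \ref{estimate} no component is contained in $D$. Hence
$p^{-1}(h)\setminus D=Z_{\ad}(h)$ is dense in the closed set $p^{-1}(h)$.
\end{proof}

\begin{remark}
In \cite{bal21} the fibers are identified using the irreducibility of $Y$. By
itself, irreducibility would still allow a special fiber to have a component in
the boundary; Lemma \ref{estimate} excludes this. We also have not assumed that
$Z_{\ad}(h)$ is connected, which can fail. If $G=Sp_4$ and the semisimple part
of the regular element $h$ has centralizer $SL_2\times SL_2$, then $Z_{\ad}(h)$
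has two components.
\end{remark}

\section{The log-symplectic structure}
\label{sec:form}
From now on we write $\Zbar$ and $\partial\Zbar$ for $Y$ and $\partial Y$. We
check directly that $\omega$ is nondegenerate on $\Z$ and log-symplectic over
$\Sigma^{\rs}$. The theorem will then follow from Lemma \ref{estimate}.

\subsection{The form $\omega$}
Represent a tangent vector to $\Gad\times G$ at $(a,h)$ by the pair
$v=(\xi,\eta)=(a^{-1}\dot a,h^{-1}\dot h)\in\g\oplus\g$. The $2$-form of
\cite[Remark 3.2]{amm} is
\begin{equation}\label{form}
\omega(v_1,v_2)=\tfrac12\big(\beta(v_1,v_2)-\beta(v_2,v_1)\big),\qquad
\beta(v_1,v_2)=(\xi_1,\ \Ad_h^{-1}\xi_2+\eta_2+\Ad_h\eta_2).
\end{equation}
We use the same letter for its restriction to $\Z$. This formula is all that we
need from quasi-Hamiltonian geometry. (The overall sign is a matter of
convention, and plays no role below.) The following lemma is known
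\cite[Section 2]{ft}; see also \cite{gh}. We include a proof for completeness.

\begin{lemma}\label{nondeg}
The form $\omega$ is nondegenerate on $\Z$.
\end{lemma}
\begin{proof}
At $(a,h)\in\Z$, the kernel of $dp$ consists of the vectors $(\xi,0)$ with
$\xi\in\g^h=\ker(\Ad_h-1)$. It has dimension $l$, so $dp$ is surjective. Thus
the component $\eta$ of a tangent vector to $\Z$ takes every value in
$N=h^{-1}T_h\Sigma$. For $\xi_1\in\g^h$, formula \eqref{form} reduces to
\[\omega\big((\xi_1,0),(\xi_2,\eta_2)\big)=(\xi_1,\eta_2).\]
By \eqref{transverse}, $N$ is a complement to $(\Ad_h^{-1}-1)\g=(\g^h)^\perp$,
so the Killing form pairs $\g^h$ and $N$ perfectly. Suppose that $(\xi,\eta)$ is
in the kernel of $\omega$. Pairing it with $\ker dp$ gives $\eta=0$, so that
$\xi\in\g^h$. Pairing it with arbitrary tangent vectors then gives $\xi=0$.
\end{proof}

\begin{lemma}\label{torus}
Define $\phi\colon G\times\Tad\times T\to\Gad\times G$ by
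$\phi(g,t,s)=(gtg^{-1},gsg^{-1})$. On left-trivialized tangent vectors
$w_j=(\zeta_j,\tau_j,\sigma_j)\in\g\oplus\mathfrak t\oplus\mathfrak t$,
\[\phi^*\omega(w_1,w_2)=(\tau_1,\sigma_2)-(\tau_2,\sigma_1).\]
\end{lemma}
\begin{proof}
Since $\omega$ is invariant under simultaneous conjugation, we may take $g=1$.
The operators $A=\Ad_s$ and $C=\Ad_t$ are orthogonal, commute with each other,
and fix $\mathfrak t$ pointwise. The vector $v_j=d\phi(w_j)$ has components
\[\xi_j=\tau_j+(C^{-1}-1)\zeta_j,\qquad\eta_j=\sigma_j+(A^{-1}-1)\zeta_j,\]
and the terms involving $\zeta_j$ are orthogonal to $\mathfrak t$. Substituting
in \eqref{form} gives
\[\beta(v_1,v_2)=(\tau_1,\tau_2+2\sigma_2)
+\big(\zeta_1,(C-1)(A^{-1}C^{-1}-A)\zeta_2\big).\]
The operator $(C-1)(A^{-1}C^{-1}-A)=A+A^{-1}-AC-(AC)^{-1}$ is self-adjoint. So
only the term $2(\tau_1,\sigma_2)$ survives antisymmetrization.
\end{proof}

\subsection{Extension to the boundary}
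Recall that a \emph{log-symplectic form} on a smooth variety with a simple
normal crossing divisor is a closed logarithmic $2$-form which is nondegenerate
on the logarithmic tangent bundle. Let $t_1,\dots,t_l$ be a basis of characters
of $\Tad$. As on any smooth toric variety, the forms $dt_i/t_i$ are a frame for
the logarithmic cotangent bundle of $\Tbar$.

\begin{proposition}\label{toric}
Each point of $\Sigma^{\rs}$ has an analytic neighborhood $V$, with coordinates
$y_1,\dots,y_l$, over which there is a biholomorphism
$\psi\colon\Tbar\times V\to p^{-1}(V)$ such that $\psi^{-1}(\Z)=\Tad\times V$
and
\[\psi^*\omega=\sum_{i=1}^l\frac{dt_i}{t_i}\wedge dy_i.\]
In particular, $\omega$ extends to a log-symplectic form on
$p^{-1}(\Sigma^{\rs})$.
\end{proposition}
\begin{proof}
The conjugation map $G\times T\to G$ is a submersion wherever the second entry
is regular. For small $V$ we can therefore write $h=g(h)s(h)g(h)^{-1}$ with
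holomorphic maps $g\colon V\to G$ and $s\colon V\to T$. Since
$\Xi\circ s=\Xi|_V$, the map $s$ is a local biholomorphism by \ref{S1}. By
\ref{S3} we have $Z_{\ad}(h)=g(h)\Tad\,g(h)^{-1}$. The automorphism
\[(a,h)\longmapsto(g(h)ag(h)^{-1},h)\]
of $\Gbar\times V$ thus restricts to a biholomorphism $\psi$ from
$\Tbar\times V$ onto $p^{-1}(V)$, which takes $\Tad\times V$ onto
$\Z\cap p^{-1}(V)$.

On $\Tad\times V$ we have $\psi(t,h)=\phi(g(h),t,s(h))$. Lemma \ref{torus} gives
$\psi^*\omega=\sum dt_i/t_i\wedge s^*\lambda_i$ for a basis
$\lambda_1,\dots,\lambda_l$ of invariant $1$-forms on $T$. These forms are
closed, so after shrinking $V$ we may write $s^*\lambda_i=dy_i$, and the
functions $y_i$ are coordinates.
\end{proof}

\begin{theorem}\label{main}
The map $(a,h)\mapsto(a,h,h)$ is an isomorphism from $\Zbar$ onto
$\mubar^{-1}(\Sigma\times\iota(\Sigma))$. The variety $\Zbar$ is smooth and
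irreducible, and $\partial\Zbar=\Zbar\setminus\Z$ is a simple normal crossing
divisor. The form $\omega$ extends uniquely to a log-symplectic form on $\Zbar$,
and $\Z$ is the open dense symplectic leaf of the corresponding Poisson
structure.
\end{theorem}
\begin{proof}
The isomorphism, the smoothness, and the normal crossing property are given by
Propositions \ref{smooth} and \ref{fibers}. The fibers of $p$ have dimension
$l$, so $p^{-1}(\Sigma\setminus\Sigma^{\rs})$ has dimension less than $2l$ and
$p^{-1}(\Sigma^{\rs})$ is dense. By Proposition \ref{toric}, the latter set is a
fiber bundle with connected base and connected fiber. Hence $\Zbar$ is
irreducible.

Consider the closed subset
\[S=\partial\Zbar\cap p^{-1}(\Sigma\setminus\Sigma^{\rs}).\]
Its image in $\Sigma$ has dimension at most $l-1$, and so do its fibers by Lemma
\ref{estimate}. Therefore $S$ has codimension at least two in $\Zbar$. Its
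complement is $\Z\cup p^{-1}(\Sigma^{\rs})$. By Lemma \ref{nondeg} and
Proposition \ref{toric}, the rational section $\omega$ of the vector bundle
$\Omega^2_{\Zbar}(\log\partial\Zbar)$ is regular and nondegenerate on this
complement.

By Hartogs' theorem, $\omega$ is regular on all of $\Zbar$. Its top power
$\omega^l$ is a section of the line bundle
$\Omega^{2l}_{\Zbar}(\log\partial\Zbar)$ whose zero set is contained in $S$. A
nonempty zero set would have codimension one, so $\omega$ is nondegenerate
everywhere. It is closed because it is closed on the dense set
$p^{-1}(\Sigma^{\rs})$.

The inverse of $\omega$ is a regular bivector which is tangent to
$\partial\Zbar$. It satisfies the Jacobi identity on $\Z$, and hence everywhere.
It is nondegenerate exactly on $\Z$, and $\Z$ is connected because $\Zbar$ is
irreducible. So $\Z$ is the open dense symplectic leaf. The extension is unique
because $\Z$ is dense.
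\end{proof}

\begin{remark}
The Poisson structure which \cite{bal21} obtains from $\DD$ is given on $\Z$ by
the same form $\omega$, up to the choice of sign in \eqref{form}. By density, it
is the structure of Theorem \ref{main}.
\end{remark}

\end{document}
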